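\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Vojta}{Vojta's inequality (V)}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark*}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bQ}{\overline\QQ}
\newcommand{\Qnr}{\QQ_p^{\mathrm{nr}}}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Existence Results for Superirreducible Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
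  A polynomial $f(x)\in\QQ[x]$ is called $k$-superirreducible if
  $f(g(x))$ is irreducible for every non-constant $g(x)\in\QQ[x]$ of
  degree at most $k$. Examples were known only for $k\le2$. We
  construct examples for every $k$, in each sufficiently large degree.
  More generally, we find one algebraic number $\alpha$ such that the
  specialization $t\mapsto\alpha$ preserves the Galois groups of all
  separable polynomials $F(t,X)$ of degree at most $k$, over all number
  fields of degree at most $k$.

  These results assume Vojta's inequality for points of bounded degree
  on the projective line, two proofs of which were announced in
  December 2026. The rest of the argument is unconditional. It combines
  $p$-adic radii of convergence with Siegel's lemma.
\end{abstract}

\section{Introduction}

Let $f(x)\in\QQ[x]$ be irreducible of degree $d$, and let $\alpha$ be a
root of $f$. By Capelli's lemma, a composition $f(g(x))$ is irreducible
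over $\QQ$ if and only if $g(X)-\alpha$ is irreducible over
$\QQ(\alpha)$. Substitutions $g$ for which this fails are the standard
source of values of $f$ without large prime factors. They were used in
this way by Schinzel \cite{Schinzel}, and by Bober, Fretwell, Martin
and Wooley \cite{BFMW}.

Following Bober, Du, Fretwell, Kopp and Wooley \cite{BDFKW}, we call
$f$ \emph{$k$-superirreducible} over a field $K$ if $f(g(x))$ is
irreducible over $K$ for all $g\in K[x]$ with $1\le\deg g\le k$.
Schinzel showed that a polynomial of degree $d\ge3$ is never
$(d-1)$-superirreducible over $\QQ$. For $k=2$ there are examples, see
\cite{BDFKW} for finite fields and Du \cite{Du} for the rationals. As
far as we know, the existence of a $k$-superirreducible polynomial over
$\QQ$ has been open for each $k\ge3$, even if $g$ is required to have
integer coefficients.

The difficulty is that the coefficients of $g$ are not bounded.
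Congruence conditions on $f$ do not suffice: for any finite set of
primes, and $M$ sufficiently divisible, $X+MX^k-\alpha$ has a root in
every completion of $\QQ(\alpha)$ above these primes.

We solve the existence problem for all $k$, subject to one Diophantine
inequality which is discussed below. Theorem \ref{T:super} says that
there is $m=m(k)$ such that the trinomial
\[
qm^3x^d+x^m-1
\]
is $k$-superirreducible whenever $q$ is a prime not dividing $m$, and
$d$ is large in terms of $k$ and $q$. This holds over all number fields
of degree at most $k$ at the same time.

The special shape of $g(X)-t$ plays no role here. By Theorem
\ref{T:univ}, a root $\alpha$ of such a trinomial is a good
specialization, in the sense of Hilbert's irreducibility theorem, for
every polynomial $F(t,X)$ of degree at most $k$ over each of these
fields.

For an arbitrary irreducible $f$ whose degree is large compared with
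$k$, we obtain a finiteness statement. Up to composition on the right,
finitely many polynomials account for all $g$ of degree at most $k$
which make $f(g(x))$ reducible. See Theorem \ref{T:finite} and its
corollary.

In Section \ref{S:Prep} we attach to a bad specialization a cover of
the line which has a point above $\alpha$. The main task is to bound
the height of the branch points of this cover. Section \ref{S:Radii}
bounds it in terms of the radii of convergence of a single branch at
$\alpha$. In Section \ref{S:Cons} we see that a small $p$-adic radius
essentially forces $p^2$ to divide one of a few values $f(u)$, where
$u$ has bounded degree. So a cover of large height produces a value of
$f$ with a large square factor. The finitely many covers of small
height are excluded by the choice of $m$ in Section \ref{S:Trin}.

To rule out large square factors we need Vojta's truncated inequality
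\cite{Vojta} for points of bounded degree on the line, a form of the
$abc$ conjecture. Proofs were announced in December 2026 by Alp\"oge
and a collaborator, and by OpenAI, see \cite{Ann}. We have not verified
these proofs. We therefore state the inequality as a hypothesis, and
use it only in the last section.

That $abc$ limits the square factors of polynomial values is well
known, see Granville \cite{Granville}. K\"onig and Legrand \cite{KL}
applied this to specializations of a fixed Galois cover. Closest to our
use of points of bounded degree is the work of Pasten \cite{Pasten} on
powerful values of polynomials, where the bounds are independent of the
coefficients too. The new obstacle in our situation is that the covers
are not Galois. A point may then reduce to an unramified point of a
ramified fiber, and this yields no divisibility at all. Proposition
\ref{P:radii} shows that this cannot happen too often.

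\section{Preparation on Covers}\label{S:Prep}

Throughout, $k$ is a positive integer. The letters $c,c_1,c_2$ denote
positive integers which depend only on $k$. The value of $c$ may change
from one occurrence to the next.

\subsection{Description of Bad Specializations}

A \emph{cover} is a smooth irreducible projective curve $Y$ over $\bQ$,
together with a function $t\in\bQ(Y)$ of degree $n\ge2$. We do not
distinguish covers which are isomorphic over the $t$-line.

\begin{Definition}
  For $\alpha\in\bQ$ let $\Exc_k(\alpha)$ be the set of covers $Y$ with
  the following properties.
  \begin{itemize}
  \item[(a)] The degree and the number of branch points are at most
    $k$.
  \item[(b)] $(Y,t)$ has a model over a number field $K$ of degree at
    most $k$, and this model has a $K(\alpha)$-rational point $P$ with
    $t(P)=\alpha$.
  \end{itemize}
\end{Definition}

Write $h$ for the absolute logarithmic Weil height, and $h(Y)$ for the
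largest height of a finite branch point of $Y$. Let $\cC_k$ be the set
of covers which satisfy (a), and whose branch points have degree at
most $k^2$ over $\QQ$. Then $\Exc_k(\alpha)\subseteq\cC_k$. For each
$H$ the set
\[
\cC_k(H):=\{Y\in\cC_k\mid h(Y)\le H\}
\]
is finite, by Northcott's theorem and Riemann's existence theorem.

The first lemma is the usual decomposition group argument.

\begin{Lemma}\label{L:reduction}
  Set $k':=k\cdot k!+2k^3$. Suppose that the minimal polynomial of
  $\alpha$ has degree $>k'$, that it is irreducible over every number
  field of degree at most $k'$, and that
  $\Exc_{k'}(\alpha)=\emptyset$. Let $[K:\QQ]\le k$, and let $F\in
  K[t,X]$ have total degree at most $k$ and be separable of positive
  degree in $X$. Then $F(\alpha,X)$ is separable of the same degree,
  and
  \[
  \Gal(F(\alpha,X)/K(\alpha))=\Gal(F(t,X)/K(t))
  \]
  as permutation groups.
\end{Lemma}

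\begin{proof}
  The product of the leading coefficient and the discriminant of $F$
  has degree $<2k^2$ in $t$, so it does not vanish at $\alpha$. Extend
  $t\mapsto\alpha$ to a $K$-place of the splitting field of $F$. Its
  decomposition group is the Galois group of $F(\alpha,X)$ over
  $K(\alpha)$. Let $E$ be the fixed field of this group. The place maps
  $E$ to $K(\alpha)\cup\{\infty\}$.

  In particular, the field of constants of $E$ is mapped onto a field
  $K_1$ with $K\subseteq K_1\subseteq K(\alpha)$ and $[K_1:\QQ]\le k'$.
  As $\alpha$ has the same degree over $K$ and over $K_1$, we get
  $K_1=K$. So if $E\ne K(t)$, then $E$ is the function field of a model
  of a cover in $\Exc_{k'}(\alpha)$, a contradiction.
\end{proof}

\subsection{Plane Models}

A \emph{plane model} of a cover $Y$ of degree $n$ is the minimal
polynomial $G(t,W)\in\bQ[t,W]$ of a function $y$ which is integral over
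$\bQ[t]$ and generates $\bQ(Y)$ over $\bQ(t)$. So $G$ is monic of
degree $n$ in $W$. Let $\Delta(t)$ be its discriminant, and $U$ the set
of roots of $\Delta$. All finite branch points lie in $U$.

\begin{Lemma}\label{L:root}
  Let $G$ be a plane model of $Y\in\Exc_k(\alpha)$ with coefficients in
  a number field $L$. Then there is an extension $K_1/L$ of degree at
  most $k^2$ such that $G(\alpha,W)$ has a root in $K_1(\alpha)$.
\end{Lemma}

\begin{proof}
  Take $K$ and $P$ from the definition. The group $\Gal(\bQ/KL)$ acts
  on $\bQ(Y)$ through the model over $K$, and it maps $y$ to roots of
  $G$. So $y$ is defined over an extension $K_1$ of $KL$ of degree at
  most $n$. The required root is $y(P)$.
\end{proof}

We need the quantitative Riemann existence theorem of Bilu and Strambi
\cite{BS} in the following form. The equation given there becomes monic
if we multiply $y$ by its leading coefficient.

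\begin{Lemma}\label{L:model}
  Each $Y\in\cC_k$ has a plane model of total degree at most $c$, whose
  coefficients have degree at most $c$ over $\QQ$ and height at most
  $c(1+h(Y))$.
\end{Lemma}

We fix such a model for each $Y\in\cC_k$, and call it the \emph{small
model}. For this model $\abs{U}\le c$, and the elements of $U$ have
degree at most $c$ and height at most $c(1+h(Y))$.

\subsection{Heights and Radicals}\label{SS:Heights}

The absolute values of a number field $E$ are normalized so that they
extend the usual ones of $\QQ$. In a sum $\sum_v$ over places of $E$ we
always give $v$ the weight $[E_v:\QQ_v]/[E:\QQ]$. Thus
$h(z)=\sum_v\log^+\abs{z}_v$. For a finite set $S$ of primes, a number
field $L$, and $z\in L^\times$, set
\[
w(S):=\sum_{p\in S}\log p,\qquad
\partial(L):=\frac{\log\abs{\disc L}}{[L:\QQ]},
\]
\[
N_L(z):=\frac1{[L:\QQ]}\sum_{\ord_{\mathfrak p}z>0}
\log\abs{\mathcal O_L/\mathfrak p}.
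\]
Clearly $N_L(z)\le h(z)$. We use two standard estimates. If $z\ne0$ has
degree at most $c$, then the set $S$ of primes above which $z$ is not
everywhere a unit satisfies $w(S)\le c\,h(z)$. If $L$ is generated by
at most $c$ numbers of degree at most $c$ and height at most $H$, then
$\log\abs{\disc L}\le c(1+H)$.

\section{Radii of Convergence}\label{S:Radii}

\subsection{Two Tools}

The following lemma is clear at archimedean places. At the other places
it is a theorem of Dwork and Robba \cite{DR}, see also \cite{BB}.

\begin{Lemma}\label{L:DR}
  Let $E$ be a number field, and let $G(z,W)\in E[z,W]$ be monic and
  separable of degree $n$ in $W$, with a root $\eta\in E[[z]]$. Let $v$
  be a place of $E$, and suppose that the discriminant of $G$ has no
  zero with $0<\abs{z}_v<\sigma$. Then $\eta$ converges for
  $\abs{z}_v<\sigma/\gamma_v$. Here $\gamma_v\ge1$ is bounded in terms
  of $n$, and $\gamma_v=1$ unless $v$ lies above a prime $p\le n$.
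\end{Lemma}

Our linear equations will have coefficients of unbounded degree.
Therefore we use the absolute form of Siegel's lemma, due to Roy and
Thunder \cite{RT}.

\begin{Lemma}\label{L:Siegel}
  Consider $J$ homogeneous linear equations over $\bQ$ in $J'>J$
  unknowns, each of projective height at most $H$. There is a non-zero
  solution over $\bQ$ of projective height at most
  $JH/(J'-J)+C(J')$, where $C(J')$ depends only on $J'$.
\end{Lemma}

\subsection{One Branch Controls All Branch Points}

Let $\eta\in E[[z]]$ be an algebraic power series. Denote by
$\rho_v(\eta)$ the minimum of $1$ and its $v$-adic radius of
convergence, and set
\[
r(\eta):=\sum_v\log\frac1{\rho_v(\eta)}.
\]
This number does not depend on $E$.

\begin{Proposition}\label{P:radii}
  Let $G$ be the small model of $Y\in\cC_k$, let
  $\alpha\in\bQ\setminus U$, and let $\eta\in\bQ[[z]]$ be a root of
  $G(\alpha+z,W)$. Then
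  \[
  h(Y)\le c\,(1+h(\alpha)+r(\eta)).
  \]
\end{Proposition}

\begin{Remark*}
  The statement is related to the theorem of D.~and G.~Chudnovsky
  \cite{CC}, by which a $G$-function controls its whole differential
  equation. For the use of Siegel's lemma to produce a linear relation
  with polynomial coefficients, compare Perelli and Zannier \cite{PZ}.
\end{Remark*}

\begin{proof}
  Write $\eta=\sum_jb_jz^j$ and $\rho_v=\rho_v(\eta)$. For
  $\abs{z}_v\le1$ the roots of the monic polynomial $G(\alpha+z,W)$ are
  bounded by numbers $B_v\ge1$ with
  \[
  \sum_v\log B_v\le c\,(1+h(\alpha)+h(Y)).
  \]
  Cauchy's estimate gives $\abs{b_j}_v\le B_v\rho_v^{-j}$.

  Set $z=t-\alpha$. Then $\eta$ is the expansion of the function $y$ at
  a point of $Y$ where $z$ is a local parameter. For an integer
  $M\ge1$, to be chosen later, consider the operators
  \[
  \Lambda=\sum_{0\le i,l<M}\lambda_{il}\,z^i\,
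  \frac1{l!}\Bigl(\frac{d}{dz}\Bigr)^l,\qquad\lambda_{il}\in\bQ.
  \]
  The function $y$ has at most $c$ poles, counted with multiplicity,
  and they all lie above $\infty$. Differentiation with respect to $t$
  does not raise the pole orders above $\infty$. It creates other poles
  only at ramification points, and raises the order there by at most
  the ramification index. Hence $\Lambda y\in\bQ(Y)$ has at most $c_1M$
  poles. So $\Lambda y=0$ as soon as the coefficients of
  $z^0,\dots,z^{c_1M}$ in $\Lambda\eta$ vanish.

  These are at most $2c_1M$ linear equations for the $M^2$ unknowns
  $\lambda_{il}$. Their non-zero coefficients have the form
  $\binom jlb_j$ with $j\le(c_1+1)M$. Thus each equation has height at
  most
  \[
  c\,(1+h(\alpha)+h(Y))+(c_1+1)M\,(r(\eta)+\log2).
  \]
  Let $M\ge4c_1$. By Lemma \ref{L:Siegel} there is $\Lambda\ne0$ with
  $\Lambda y=0$, whose coefficient vector has projective height
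  \begin{equation}\label{E:Lambda}
    h(\Lambda)\le\frac cM(1+h(\alpha)+h(Y))+c\,r(\eta)+C'(M).
  \end{equation}
  Here $c$ does not depend on $M$, and $C'(M)$ depends only on $k$ and
  $M$.

  Let $\lambda(z)\ne0$ be the coefficient of the highest derivative
  which occurs in $\Lambda$. The identity $\Lambda y=0$ holds in the
  function field, so every branch of $y$ solves this differential
  equation. If $\lambda(u-\alpha)\ne0$, then all solutions are
  holomorphic at $t=u$, and $u$ is not a branch point. Therefore each
  finite branch point $u$ satisfies $\lambda(u-\alpha)=0$, which gives
  $h(u-\alpha)\le h(\Lambda)+\log2$. We obtain
  \[
  h(Y)\le h(\Lambda)+h(\alpha)+2\log2.
  \]
  Now fix $M$ such that $c/M\le1/2$ in \eqref{E:Lambda}, and move the
  resulting multiple of $h(Y)$ to the left hand side.
\end{proof}

\section{Consequences from $Y\in\Exc_k(\alpha)$}\label{S:Cons}

Let $f\in\ZZ[x]$ have degree $d$. For $u\in\bQ$ with $f(u)\ne0$ set
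\[
\delta_f(u):=\max\Bigl\{0,\;h(u)-\frac1dN_{\QQ(u)}(f(u))\Bigr\}.
\]
So $\delta_f(u)$ is large if the radical of $f(u)$ is much smaller than
expected.

\begin{Proposition}\label{P:main}
  There is a constant $c_2$ with the following property. Let
  $f\in\ZZ[x]$ be irreducible over $\QQ$ of degree $d$, with root
  $\alpha$. Let $S_0$ be a finite set of primes, and $\mu\ge0$. Assume
  that $d\ge c_2(1+\mu)$, and that for $p\notin S_0$ the reduction of
  $f$ modulo $p$ has degree $d$ and at least $d-\mu$ simple roots in
  $\overline\FF_p$.

  Then for each $Y\in\Exc_k(\alpha)$ there is an algebraic number $u$
  of degree at most $c_2$ with $f(u)\ne0$, such that
  \begin{itemize}
  \item[(a)] $h(u)\le c_2(1+h(Y))$, and
  \item[(b)] $h(Y)\le
    c_2\bigl(1+h(\alpha)+w(S_0)/d+\delta_f(u)\bigr)$.
  \end{itemize}
\end{Proposition}

We first fix some notation. Let $G$ be the small model of $Y$, and let
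$L$ be generated by $U$ and the coefficients of $G$. By Lemma
\ref{L:root} there is a Galois extension $K'$ of $\QQ$ of degree at
most $c$, with $L\subseteq K'$, such that $G(\alpha,W)$ has a root in
$K'(\alpha)$. Number the roots $\alpha_1,\dots,\alpha_d$ of $f$ such
that $\alpha_1,\dots,\alpha_\ell$ are the conjugates of $\alpha$ over
$K'$. Then $\ell\ge d/c$, and there is $R\in K'[x]$ of degree $<\ell$
with
\[
G(\alpha_i,R(\alpha_i))=0\qquad(1\le i\le\ell).
\]
If $c_2$ is large enough, then $\ell>\mu+\abs{U}$, and no root of $f$
lies in $U$. For $i\le\ell$ let $\eta_i$ be the unique power series
with $G(\alpha_i+z,\eta_i)=0$ and $\eta_i(0)=R(\alpha_i)$. Its
coefficients lie in $E:=K'(\alpha_1,\dots,\alpha_d)$.

Let $S$ consist of $S_0$, the primes $p\le n$, the primes which ramify
in $L$, and the primes below a place of $L$ at which one of the
following happens: a coefficient of $G$ is not integral, the leading
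coefficient of $\Delta$ is not a unit, or the difference of two
distinct elements of $U$ is not a unit. By Section \ref{SS:Heights},
\begin{equation}\label{E:S}
  w(S)\le w(S_0)+c\,(1+h(Y)).
\end{equation}
A place $v$ of $E$ is \emph{good} if it lies above a prime $p\notin S$.
In this case we normalize $\ord_v(p)=1$. The elements of $U$ and the
$\alpha_i$ are integral at good places.

The next lemma is a variant of the well-known description of inertia in
specializations, see Beckmann \cite{Beckmann}. Note that we know
nothing about the discriminant of $K'$. We make up for this by using a
second root of $f$.

\begin{Lemma}\label{L:square}
  Let $v$ be good, and $i\le\ell$. If $\rho_v(\eta_i)<1$, then there is
  $u\in U$ with $\abs{\alpha_i-u}_v\le\rho_v(\eta_i)$ and
  $\ord_vf(u)\ge2$.
\end{Lemma}

\begin{proof}
  Embed $\bQ$ into $\bQ_p$ according to $v$. Let $\Qnr$ be the maximal
  unramified extension of $\QQ_p$, and $I:=\Gal(\bQ_p/\Qnr)$. We have
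  $L\subset\Qnr$.

  We first show that $R$ has coefficients in $\Qnr$. As
  $\ell>\mu+\abs{U}$, some $\alpha_j$ with $j\le\ell$ reduces to a
  simple root of $f$, and is not congruent to an element of $U$. Then
  $\Delta(\alpha_j)$ is a unit. By Hensel's lemma, $\alpha_j$ and all
  roots of $G(\alpha_j,W)$ lie in $\Qnr$. So for $\tau\in I$ the
  polynomial $R^\tau-R\in K'[x]$ vanishes at $\alpha_j$. Its degree is
  less than $\ell$, hence $R^\tau=R$.

  Lemma \ref{L:DR} gives $u\in U$ with
  $\abs{\alpha_i-u}_v\le\rho_v(\eta_i)<1$. By Puiseux's theorem,
  $G(u+z^{n!},W)$ has $n$ roots $\xi_1,\dots,\xi_n\in\bQ[[z]]$. The
  non-zero roots of $\Delta(u+z^{n!})$ are units, so these series
  converge for $\abs{z}_v<1$, again by Lemma \ref{L:DR}. Their values
  are integral, and so are their coefficients. Furthermore,
  $\Delta(u+z^{n!})$ has non-zero reduction, so the $\xi_l$ have
  distinct reductions. The group $I$ permutes the $\xi_l$ and fixes
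  their reductions. Therefore it fixes each $\xi_l$.

  Choose $z_0$ with $z_0^{n!}=\alpha_i-u$. The values $\xi_l(z_0)$ are
  the $n$ distinct roots of $G(\alpha_i,W)$. Say
  $R(\alpha_i)=\xi_1(z_0)$. Write $\xi_1(z)=\theta(z^{n!/e})$ with a
  power series $\theta(s)$ and a divisor $e$ of $n!$ which is as small
  as possible. Set $s_0:=z_0^{n!/e}$, so $s_0^e=\alpha_i-u$. If $e=1$,
  then $\eta_i(z)=\theta(s_0+z)$ converges for $\abs{z}_v<1$, contrary
  to the assumption. Thus $e\ge2$.

  By the minimality of $e$, the series $\theta(\zeta z^{n!/e})$ with
  $\zeta^e=1$ are $e$ different series among the $\xi_l$. So the values
  $\theta(\zeta s_0)$ are distinct. If $\tau\in I$ fixes $\alpha_i$,
  then it fixes $R(\alpha_i)=\theta(s_0)$. This gives
  $\theta(s_0^\tau)=\theta(s_0)$, hence $s_0^\tau=s_0$. We conclude
  that $s_0\in\Qnr(\alpha_i)$.

  Let $\varphi$ be the minimal polynomial of $\alpha_i$ over $\Qnr$. Up
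  to sign, $\varphi(u)$ is the $e$-th power of the norm of $s_0$. This
  norm lies in $\Qnr$ and has positive valuation, so
  $\ord_v\varphi(u)\ge e\ge2$. As $f/\varphi$ has integral
  coefficients, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
  For $u\in U$ and a place $v$ of $E$ set
  \[
  m_v(u):=\sum_{i=1}^d\log^+\frac1{\abs{\alpha_i-u}_v}.
  \]
  If $v$ is good, then $m_v(u)=\ord_vf(u)\cdot\log p$. Let $A(u)$ be
  the sum of the $m_v(u)$ over the good places with $\ord_vf(u)=1$, and
  $B(u)$ the sum over all other places. Then
  \begin{align*}
    A(u)+B(u)&=\sum_{i=1}^dh(\alpha_i-u)\le
    d\,(h(u)+h(\alpha)+\log2),\\
    N_{\QQ(u)}(f(u))&\le A(u)+\tfrac12B(u)+w(S).
  \end{align*}
  Eliminating $A(u)$ yields
  \begin{equation}\label{E:B}
    B(u)\le2d\,(\delta_f(u)+h(\alpha)+\log2)+2w(S).
  \end{equation}
  Apply Lemma \ref{L:square} at the good places, and Lemma \ref{L:DR}
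  at the remaining ones. This gives
  \begin{equation}\label{E:r}
    \sum_{i=1}^\ell r(\eta_i)\le c\,\ell+\sum_{u\in U}B(u).
  \end{equation}
  Choose $u\in U$ with $\delta_f(u)$ maximal. It satisfies (a). From
  \eqref{E:B}, \eqref{E:r}, and $\ell\ge d/c$ we get an index $i$ with
  \[
  r(\eta_i)\le c\,\bigl(1+h(\alpha)+w(S)/d+\delta_f(u)\bigr).
  \]
  Proposition \ref{P:radii}, applied to $\alpha_i$ and $\eta_i$,
  together with \eqref{E:S} shows that
  \[
  h(Y)\le c\,\bigl(1+h(\alpha)+w(S_0)/d+\delta_f(u)\bigr)
  +\frac cd\,h(Y).
  \]
  This implies (b) if $c_2\ge2c$.
\end{proof}

\section{A Family of Trinomials}\label{S:Trin}

Let $m\ge2$, and let $q$ be a prime not dividing $m$. For $d>m$ set
\begin{equation}\label{E:f}
  f_d(x):=ax^d+x^m-1,\qquad a:=qm^3,
\end{equation}
and let $\alpha$ be a root of $f_d$.

\subsection{Elementary Properties}

\begin{Lemma}\label{L:trin}
  Fix $m$, $q$, and $D\ge1$. Then the following holds for all large
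  $d$.
  \begin{itemize}
  \item[(a)] $h(\alpha)\le1$.
  \item[(b)] If $p\nmid qm$, then $f_d$ modulo $p$ has degree $d$ and
    at least $d-2m$ simple roots.
  \item[(c)] $f_d$ is irreducible over every number field of degree at
    most $D$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  From $a\alpha^d=1-\alpha^m$ we get $h(\alpha)\le\log(2a)/(d-m)$,
  hence (a).

  The polynomial $xf_d'-d\,f_d=(m-d)x^m+d$ is non-zero modulo $p$,
  because $p\nmid m$. A root of $f_d$ modulo $p$ of multiplicity
  $\nu\ge2$ is a root of this polynomial of multiplicity at least
  $\nu-1\ge\nu/2$. This proves (b).

  Consider the Newton polygon at $q$. There are $m$ roots which are
  units. They are simple modulo $q$, so the inertia group fixes them.
  The other $d-m$ roots have valuation $-1/(d-m)$, so the inertia group
  permutes them transitively. If $f_d$ is reducible over $\QQ$, it
  therefore has a root of degree at most $m$. For large $d$ the height
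  bound forces this root to be a root of unity. That is impossible, as
  $a>2$.

  Now let $K$ be the normal closure of a field of degree at most $D$.
  The orbits of $\Gal(\bQ/K)$ on the roots form a block system for
  $\Gal(\bQ/\QQ)$, with blocks of size at least $d/D!>m$. A block which
  contains a unit root is stable under the inertia group. It contains
  one of the other $d-m$ roots, hence all of them. So its size exceeds
  $d/2$, and there is only one block.
\end{proof}

\subsection{Covers of Small Height}

\begin{Proposition}\label{P:small}
  Given $k$ and $H$, there is $m\ge2$ with the following property. If
  $q\nmid m$ is a prime, and $d$ is large in terms of $k$, $H$, and
  $q$, then $\Exc_k(\alpha)\cap\cC_k(H)=\emptyset$.
\end{Proposition}

\begin{proof}
  As $\cC_k(H)$ is finite, it is enough to exclude a given cover $Y$ by
  a divisibility condition on $m$. Take a plane model $G$ of $Y$, over
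  a number field $L$ so large that the splitting field of $G$ over
  $L(t)$ is regular over $L$. The Galois group of $G$ is transitive of
  degree $n\ge2$, so it contains an element without fixed points.

  For almost all primes $\mathfrak p$ of $L$ the reduction $\bar G$ of
  $G$ is defined, and has a regular splitting field with the same
  group. Fix such a prime $\mathfrak p$, lying above a large prime $p$.
  By the Chebotarev theorem for function fields \cite[Chapter 6]{FJ},
  every finite extension $\FF$ of $\mathcal O_L/\mathfrak p$ contains
  an element $\zeta\ne0$ such that $\bar G(\zeta,W)$ has no root in
  $\FF$. We require that $m$ be divisible by $p$, and by $\abs{\FF}-1$
  for all these fields $\FF$ of degree at most $k^2$ over
  $\mathcal O_L/\mathfrak p$.

  Suppose that $Y\in\Exc_k(\alpha)$, and take $K_1$ from Lemma
  \ref{L:root}. Let $\hat K_1$ be its completion at a prime above
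  $\mathfrak p$, with residue field $\FF$. Choose $\zeta\in\FF$ as
  above, and lift it to $\omega\in\hat K_1$ with $\omega^m=1$. Then
  \[
  \abs{f_d(\omega)}_p=\abs{m}_p^3<\abs{m}_p^2=\abs{f_d'(\omega)}_p^2.
  \]
  By Hensel's lemma, $f_d$ has a root $\alpha'\in\hat K_1$ which
  reduces to $\zeta$. For large $d$ the polynomial $f_d$ is irreducible
  over $K_1$ by Lemma \ref{L:trin}(c). So $\alpha\mapsto\alpha'$ embeds
  $K_1(\alpha)$ into $\hat K_1$. Thus the monic polynomial
  $G(\alpha',W)$ has a root in $\hat K_1$. Its reduction contradicts
  the choice of $\zeta$.
\end{proof}

\section{Applying Vojta's inequality}\label{S:Vojta}

Everything up to this point is unconditional. The statement we need now
is the case of the projective line in Vojta's conjecture with truncated
counting functions \cite{Vojta}. It is covered by the proofs announced
in \cite{Ann}. We allow the factor $2$ in front of the discriminant,
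where Vojta has the factor $1$.

\begin{Vojta}
  Let $f\in\ZZ[x]$ be separable of degree $d$, and let $D\ge1$ and
  $\varepsilon>0$. There is a constant $C$ such that
  \[
  (d-2-\varepsilon)\,h(u)\le N_L(f(u))+2\partial(L)+C
  \]
  for all number fields $L$ of degree at most $D$, and all $u\in L$
  with $f(u)\ne0$.
\end{Vojta}

Take $f=x^3-x$ and $u=z/(2-z)$, so that $f(u)=4z(z-1)/(2-z)^3$. Then
(V) becomes the $abc$ inequality
\begin{equation}\label{E:abc}
  (1-\varepsilon)\,h(z)\le N_L(z)+N_L(1/z)+N_L(1-z)+2\partial(L)
  +C(D,\varepsilon)
\end{equation}
for $z\in L\setminus\{0,1\}$. The two theorems which follow use only
this special case.

\subsection{Existence}

\begin{Theorem}\label{T:univ}
  Assume (V), and let $k\ge1$. There is an integer $m\ge2$ with the
  following property. Let $q$ be a prime not dividing $m$, let $d$ be
  large in terms of $k$ and $q$, and let $\alpha$ be a root of
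  $qm^3x^d+x^m-1$. Then
  \[
  \Gal(F(\alpha,X)/K(\alpha))=\Gal(F(t,X)/K(t))
  \]
  for every number field $K$ of degree at most $k$, and every $F\in
  K[t,X]$ of total degree at most $k$ which is separable of positive
  degree in $X$. In particular, if $F$ is irreducible over $K(t)$, then
  $F(\alpha,X)$ is irreducible over $K(\alpha)$.
\end{Theorem}

\begin{Theorem}\label{T:super}
  Assume (V), and let $k$, $m$, and $q$ be as in Theorem \ref{T:univ}.
  For all large $d$ the polynomial $qm^3x^d+x^m-1$ is
  $k$-superirreducible over every number field of degree at most $k$.
  In particular, there are $k$-superirreducible polynomials over $\QQ$
  of each sufficiently large degree.
\end{Theorem}

\begin{proof}[Proof of the theorems]
  Theorem \ref{T:super} follows from Theorem \ref{T:univ} with
  $F=g(X)-t$, using Lemma \ref{L:trin}(c) and Capelli's lemma. By
  Lemmas \ref{L:reduction} and \ref{L:trin}(c), it remains to find for
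  each $k$ an integer $m$ such that $\Exc_k(\alpha)=\emptyset$ for
  large $d$.

  Let $c_2$ be the constant from Proposition \ref{P:main}. Set
  $\varepsilon:=1/(4c_2^2)$ and $H:=8c_2+1$. These numbers depend only
  on $k$. Choose $m$ according to Proposition \ref{P:small}, and use
  the notation \eqref{E:f}.

  Suppose that $Y\in\Exc_k(\alpha)$. For large $d$ we may apply
  Proposition \ref{P:main} to $f=f_d$, with $\mu=2m$ and $S_0$ the set
  of prime divisors of $qm$. Moreover, $h(\alpha)\le1$ and $w(S_0)\le
  d$. So there is $u$ of degree at most $c_2$ with
  \begin{equation}\label{E:u}
    h(u)\le c_2(1+h(Y)),\qquad h(Y)\le c_2(3+\delta_f(u)).
  \end{equation}
  We claim that for large $d$
  \begin{equation}\label{E:delta}
    \delta_f(u)\le2\varepsilon\,h(u)+1.
  \end{equation}
  This is trivial if $h(u)=0$. Otherwise set $L:=\QQ(u)$ and
  \[
  z:=\frac{au^d}{1-u^m},\qquad\text{so that}\qquad
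  1-z=\frac{f(u)}{u^m-1}.
  \]
  We have $h(z)\ge(d-m)h(u)-\log(2a)$. The three radicals in
  \eqref{E:abc} involve disjoint sets of primes. At each of these
  primes $u$ is not a unit, or one of $a$, $u^m-1$, and $f(u)$ has
  positive order. Thus the sum of the three radicals is at most
  \[
  N_L(f(u))+(m+2)h(u)+\log(2a).
  \]
  Also $\partial(L)\le c(1+h(u))$. So \eqref{E:abc} gives
  \[
  N_L(f(u))\ge(1-\varepsilon)\,d\,h(u)-C'(1+h(u)),
  \]
  where $C'$ depends on $k$, $m$, and $q$, but not on $d$ or $u$. Hence
  \eqref{E:delta} holds for $d\ge C'/\varepsilon$.

  From \eqref{E:u} and \eqref{E:delta} we obtain
  \[
  h(Y)\le4c_2+2\varepsilon c_2^2(1+h(Y))=4c_2+\tfrac12(1+h(Y)).
  \]
  Therefore $h(Y)\le H$, contrary to Proposition \ref{P:small}.
\end{proof}

\begin{Remark*}
  Superirreducibility is not affected by scaling the variable, so
  $a^{d-1}f_d(x/a)$ is a monic example in $\ZZ[x]$. The degree of
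  $\alpha$ in Theorem \ref{T:univ} has to grow with $k$. Indeed, if $f$
  is the minimal polynomial of $\alpha$, then $X^2-f(t)$ is irreducible
  and becomes reducible at $t=\alpha$.
\end{Remark*}

\subsection{Arbitrary Polynomials of Large Degree}

\begin{Theorem}\label{T:finite}
  Assume (V). For each $k$ there is $d_0$ such that $\Exc_k(\alpha)$ is
  finite for every algebraic number $\alpha$ of degree at least $d_0$.
\end{Theorem}

\begin{proof}
  Let $f\in\ZZ[x]$ be the minimal polynomial of $\alpha$, of degree
  $d$. Apply Proposition \ref{P:main} with $\mu=0$, where $S_0$
  consists of the primes which divide the leading coefficient or the
  discriminant of $f$. For the resulting number $u$, inequality (V)
  with $\varepsilon=1$ gives
  \[
  d\,\delta_f(u)\le3h(u)+2\partial(\QQ(u))+C\le c\,(1+h(Y))+C,
  \]
  where $C\ge0$ depends only on $f$ and $k$. If $d\ge2cc_2$, then part
  (b) of the proposition bounds $h(Y)$ in terms of $f$ and $k$. So
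  $\Exc_k(\alpha)$ is contained in one of the finite sets $\cC_k(H)$.
\end{proof}

\begin{Corollary}
  Assume (V). Let $f\in\QQ[x]$ be irreducible, of degree sufficiently
  large in terms of $k$. Then there are finitely many polynomials
  $g_1,\dots,g_s\in\bQ[x]$ of degree at least $2$ with the following
  property. If $g\in\QQ[x]$ is non-constant of degree at most $k$, and
  $f(g(x))$ is reducible over $\QQ$, then $g(x)=g_i(b(x))$ for some $i$
  and some $b\in\bQ[x]$.
\end{Corollary}

\begin{proof}
  Let $\alpha$ be a root of $f$. Then $g(X)-\alpha$ is separable, and
  reducible over $\QQ(\alpha)$. So a decomposition group at
  $t\mapsto\alpha$ stabilizes a non-empty proper subset $\Sigma$ of the
  roots of $g(X)-t$. The fixed field of the stabilizer of $\Sigma$ has
  a place with values in $\QQ(\alpha)$ which extends $t\mapsto\alpha$.
  Over its field of constants it defines a curve $Y$ of degree
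  $[\Gamma:\Gamma_\Sigma]$ over the $t$-line, where
  $\Gamma:=\Gal(g(X)-t/\bQ(t))$. This degree is at least $2$, because
  $\Gamma$ is transitive. Hence $Y$ lies in the finite set
  $\Exc_{k'}(\alpha)$, with $k'$ as in Lemma \ref{L:reduction}.

  Let $\Gamma_0$ be the intersection of the conjugates of
  $\Gamma_\Sigma$ in $\Gamma$, and let $x$ be a root of $g(X)-t$. As
  $\Gamma_0$ is intransitive, $\Gamma_0\Gamma_x$ is a proper subgroup
  of $\Gamma$. Its fixed field lies in $\bQ(x)$, and in the Galois
  closure of $\bQ(Y)/\bQ(t)$. By L\"uroth's theorem and total
  ramification at infinity, this field is $\bQ(b(x))$, where
  $g(x)=g_0(b(x))$ with polynomials $g_0$ and $b$, and $\deg g_0\ge2$.
  There are only finitely many possibilities for the field, and each of
  them determines $g_0$ up to a linear change of the variable.
\end{proof}

\begin{Remark*}
  We have not determined the least degree of a $k$-superirreducible
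  polynomial over $\QQ$. For $k\ge2$ it is at least $k+2$, see
  \cite{Schinzel} and \cite{Du}. Nor do our results decide the question
  in \cite{BFMW} whether, for a fixed $f$, substitutions $g$ of
  unbounded degree can split $f(g(x))$ into factors of arbitrarily
  small relative degree.
\end{Remark*}

\end{document}
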